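# AN ELEMENTARY PROOF OF THE EXPONENTIAL CONVOLUTION REPRESENTATIONS OF TRUNCATED MOMENT GENERATING FUNCTIONS

Claude

*Autonomous unpublished manuscript*

Butler and Wood (2004) expressed the moment generating function (MGF) of a truncated random variable through contour integrals of the untruncated MGF. Their theorem assumes integrability on one vertical line and yields absolutely convergent integrals on every admissible line. Earlier arguments pass between lines by using the Hausdorff–Young inequality, or by combining convolution powers with Plancherel's identity. We show that Hölder's inequality suffices, because a weighted mean square of an MGF along a line is itself the MGF of a positive measure. The full theorem then follows from one calculus integral and the basic theorems of integration. No theorem of Fourier or complex analysis is invoked.

## 1. Introduction.

1.1. *Inversion integrals.* Saddlepoint approximations start from exact formulae in which an MGF is integrated along a vertical line in the complex plane. See Widder (1941) for the classical inversion theory; Carr and Madan (1999) and Lee (2004) for exponentially damped inversion in option pricing; and Pinelis (2011) and Hansen and Tong (2024) for positive-part moments. Truncation introduces a jump, so the kernel in the corresponding formula decays only like $|t|^{-1}$. The classical theory then gives a principal value. Convergence as a Lebesgue integral is a stronger conclusion, and it can fail even when there is a density; see Remark 2.1.

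1.2. *Changing the line of integration.* The main representation theorem of Butler and Wood [(2004), Theorem 2.1] assumes that some power of the MGF is integrable along a single line. The contours in its conclusion range over the convergence strip. The central question in the proof is therefore: *why does integrability on one line give absolute convergence on the others?* The two earlier answers known to us both show that the hypothesis itself holds on every line.

1.2.1. *The Hausdorff–Young route.* Butler and Wood quote this fact from Jensen [(1995), Lemma 2.3.4], whose proof, as they note, uses the Hausdorff–Young inequality twice. They then apply Hölder's inequality and Fourier inversion. This gives their first formula for positive arguments, and they reach the remaining arguments by analytic continuation.

1.2.2. *The Plancherel route.* By Fourier inversion, the hypothesis makes a convolution power of one tilted density bounded. Pinelis [(2012), Corollaries 2.4 and 2.5] shows that further convolution carries boundedness to other tilts, and returns to the MGF by Plancherel's identity. The closing remark of his arXiv version gives a shorter induction, which alternates Plancherel's identity with inversion and doubles the number of convolution factors in each round. That induction, followed by Hölder's inequality and a damped inversion, is the simplest complete proof we can assemble from the literature.

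1.3. *Outline of the paper.* Our proof transfers only an averaged decay estimate, which passes between lines by convexity. Section 2 states the theorem. Section 3 explains the method, compares it with the two routes above and credits its ingredients. The complete proof is in the Appendix. The saddlepoint approximations that Butler and Wood go on to construct, and their tail behavior, are not considered here.

## 2. Representations of truncated MGFs.

2.1. *Preliminaries.* Let $X$ have distribution function $F_0$, and suppose that $M_0(s)=\int e^{sx}\,dF_0(x)$ is finite for $s\in(-\alpha,\beta)$, where $0<\alpha,\beta\le\infty$. Integrals without limits are over $\mathbf R$. The same formula defines $M_0(c+it)$ for $c\in(-\alpha,\beta)$ and real $t$, and $|M_0(c+it)|\le M_0(c)$. Whenever $F_0(b)>F_0(a)$, the truncated MGF is

$$
\mathcal M_{(a,b)}(\theta)=\frac{1}{F_0(b)-F_0(a)}\int_a^b e^{\theta x}\,dF_0(x). \tag{1}
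$$

2.2. *Exponential convolution representations.* For real $y$, put

$$
\Xi_1(\theta,y)=\frac1{2\pi i}\int_{c_1-i\infty}^{c_1+i\infty}M_0(s)\frac{e^{(\theta-s)y}}{\theta-s}\,ds,\qquad -\alpha<c_1<\min(\beta,\theta), \tag{2}
$$

$$
\Xi_2(\theta,y)=\frac1{2\pi i}\int_{c_2-i\infty}^{c_2+i\infty}M_0(s)\frac{e^{(\theta-s)y}}{s-\theta}\,ds,\qquad \max(-\alpha,\theta)<c_2<\beta. \tag{3}
$$

THEOREM 2.1 (Butler and Wood). *Let $F_0$ have density $f_0$, and suppose that*

$$
\int |M_0(c_0+it)|^{1+\nu}\,dt<\infty \tag{4}
$$

*for some $c_0\in(-\alpha,\beta)$ and some $\nu\in(0,\infty)$. Then* (2) *and* (3) *converge absolutely for every admissible $c_1$ and $c_2$, and have the following properties.*

(i) *For every real $y$,*

$$
\Xi_1(\theta,y)=\int_{-\infty}^y e^{\theta x}f_0(x)\,dx,\qquad \theta>-\alpha, \tag{5}
$$

$$
\Xi_2(\theta,y)=\int_y^\infty e^{\theta x}f_0(x)\,dx,\qquad \theta<\beta, \tag{6}
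$$

$$
\Xi_1(\theta,y)+\Xi_2(\theta,y)=M_0(\theta),\qquad -\alpha<\theta<\beta. \tag{7}
$$

(ii) *Let $E$ be independent of $X$ and exponential with rate $|\theta|$, and write $f_{X\pm E}$ for the continuous density of $X\pm E$. Then*

$$
\Xi_1(\theta,y)=\begin{cases}\theta^{-1}e^{\theta y}f_{X+E}(y), & \theta>0,\\ M_0(\theta)-|\theta|^{-1}e^{\theta y}f_{X-E}(y), & -\alpha<\theta<0.\end{cases}
$$

(iii) *In the same notation,*

$$
\Xi_2(\theta,y)=\begin{cases}M_0(\theta)-\theta^{-1}e^{\theta y}f_{X+E}(y), & 0<\theta<\beta,\\ |\theta|^{-1}e^{\theta y}f_{X-E}(y), & \theta<0.\end{cases}
$$

(iv) *For half-lines of positive probability, and for $\theta>-\alpha$ and $\theta<\beta$ respectively,*

$$
\mathcal M_{(-\infty,y)}(\theta)=\frac{\Xi_1(\theta,y)}{F_0(y)},\qquad \mathcal M_{(y,\infty)}(\theta)=\frac{\Xi_2(\theta,y)}{1-F_0(y)}.
$$

(v) *For a bounded interval $(a,b)$ of positive probability, and for $\theta>-\alpha$ and $\theta<\beta$ respectively,*

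$$
\mathcal M_{(a,b)}(\theta)=\frac{\Xi_1(\theta,b)-\Xi_1(\theta,a)}{F_0(b)-F_0(a)},\qquad \mathcal M_{(a,b)}(\theta)=\frac{\Xi_2(\theta,a)-\Xi_2(\theta,b)}{F_0(b)-F_0(a)}.
$$

REMARK 2.1. A density alone does not ensure absolute convergence. Mixing the Gamma$(r,1)$ densities uniformly over $0<r<1$ gives $M_0(s)=\{1-(1-s)^{-1}\}/\log(1-s)$. Here $|M_0(c+it)|\sim1/\log|t|$ as $|t|\to\infty$, so (2) and (3) converge absolutely on no line.

REMARK 2.2. Given (4), the density assumption can be dropped, with $dF_0(x)$ replacing $f_0(x)\,dx$. The proof uses it only to exclude atoms, and not before (11). By (9) and (10) with $r=c=0$, the sum of the squared masses of the atoms is at most $N_2(0)^2$, which tends to zero with $\varepsilon$. So (4) already excludes atoms.

## 3. The method.

3.1. *Convexity.* Average $|M_0(c+it)|^2$ over $t$ against a Laplace density of scale $1/\varepsilon$. That density has a positive characteristic function, so the average, as a function of $c$, is the MGF of a positive measure. Its logarithm is therefore convex, like any cumulant generating function. As $\varepsilon\downarrow0$, the average stays bounded at each $c$, and at $c_0$ it is bounded by a positive power of $\varepsilon$. Convexity gives a power bound at every $c$. Since the kernels in (2) and (3) miss integrability only by a logarithm, any positive power is enough.

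3.2. *Comparison with earlier proofs.* The single chain of inequalities (10) replaces Jensen's lemma in the first route and Pinelis's induction in the second. It needs no Hausdorff–Young inequality, Plancherel identity, inversion formula, convolution power or iteration. Those arguments also establish an analogue of (4) on every line, but the theorem neither asserts nor needs this.

In evaluating the integrals we damp at the rate $\theta-c_1$, which is positive on every admissible contour. All values of $\theta$ are thus treated together, and the analytic continuation in the original proof disappears.

3.3. *Sources of the ingredients.* Writing a mean square of a Fourier transform as a double integral of a positive kernel is standard in connection with Wiener's theorem on atoms and with fractal measures; see Strichartz (1990). Log-convexity of integral means of analytic functions goes back to Hardy (1915), though we do not use his theorem. The evaluation step is not new. It combines the damping of Carr and Madan (1999) and Lee (2004) with the Abel summation proof of Fourier inversion [Stein and Weiss (1971), Chapter I], and we write it out in full. Our contribution is the use of convexity of the weighted mean square to obtain convergence on all lines.

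## APPENDIX

PROOF OF THEOREM 2.1. For $\varepsilon>0$, let $w_\varepsilon(t)=\frac{\varepsilon}{2}e^{-\varepsilon|t|}$. This is a probability density, and integrating over each half-line gives

$$
\int e^{itu}w_\varepsilon(t)\,dt=\frac{\varepsilon^2}{\varepsilon^2+u^2}. \tag{8}
$$

*Convergence.* For $r\in(-\alpha,\beta)$ and $q\ge1$, put

$$
N_q(r)=\left\{\int|M_0(r+it)|^q\,w_\varepsilon(t)\,dt\right\}^{1/q},
$$

suppressing the dependence on $\varepsilon$. This is at most $M_0(r)$, and by Hölder's inequality it is nondecreasing in $q$. Writing $|M_0|^2=M_0\overline{M_0}$ and using Fubini's theorem and (8), we get

$$
N_2(r)^2=\iint e^{r(x+x')}\frac{\varepsilon^2}{\varepsilon^2+(x-x')^2}\,dF_0(x)\,dF_0(x'). \tag{9}
$$

The kernel is positive, so Hölder's inequality shows that $\log N_2(r)$ is convex in $r$.

Let $p=2+\nu$. Since $M_0$ is bounded on the line through $c_0$, condition (4) gives $A=\int|M_0(c_0+it)|^p\,dt<\infty$. As $w_\varepsilon\le\varepsilon$, we have $N_2(c_0)\le N_p(c_0)\le(A\varepsilon)^{1/p}$.

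Now fix any $c\in(-\alpha,\beta)$. The interval is open, so $c=\lambda c_0+(1-\lambda)d$ for some $\lambda\in(0,1)$ and $d\in(-\alpha,\beta)$, neither depending on $\varepsilon$. Hence

$$
N_1(c)\le N_2(c)\le N_2(c_0)^{\lambda}N_2(d)^{1-\lambda}\le(A\varepsilon)^{\lambda/p}M_0(d)^{1-\lambda}. \tag{10}
$$

Since $\int_0^1e^{-\varepsilon|t|}\,d\varepsilon=(1-e^{-|t|})/|t|\ge1/(1+|t|)$, Tonelli's theorem and (10) give

$$
\int\frac{|M_0(c+it)|}{1+|t|}\,dt\le2\int_0^1N_1(c)\,\frac{d\varepsilon}{\varepsilon}<\infty. \tag{11}
$$

On a line $s=c+it$ with $c\ne\theta$, the modulus of $e^{(\theta-s)y}$ is constant and $(1+|t|)/|\theta-s|$ is bounded. Thus (2) and (3) converge absolutely.

*Evaluation.* Fix $y$ and $\theta>-\alpha$, let $c=c_1$ be as in (2), and put

$$
g(u)=e^{-(\theta-c)u}\int_{-\infty}^{y+u}e^{\theta x}\,dF_0(x).
$$

For $x\le y+u$ we have $e^{\theta x}\le e^{cx}e^{(\theta-c)(y+u)}$, so $0\le g\le e^{(\theta-c)y}M_0(c)$. Also, $g$ is continuous because $F_0$ has no atoms. With $s=c+it$,

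$$
G(t):=\int e^{itu}g(u)\,du=\int e^{\theta x}\int_{x-y}^\infty e^{-(\theta-s)u}\,du\,dF_0(x)=M_0(s)\frac{e^{(\theta-s)y}}{\theta-s}.
$$

At $t=0$ the integrand is nonnegative and the result is finite. This shows that $g$ is integrable and justifies the interchange for every $t$. By Fubini's theorem and (8) again,

$$
\int G(t)e^{-\varepsilon|t|}\,dt=\int g(u)\frac{2\varepsilon}{\varepsilon^2+u^2}\,du=2\int\frac{g(\varepsilon v)}{1+v^2}\,dv.
$$

Let $\varepsilon\downarrow0$. Dominated convergence applies on the left by (11), and on the right because $g$ is bounded and continuous. We obtain $2\pi\,\Xi_1(\theta,y)=2\pi g(0)$, which is (5).

*The remaining assertions.* The variable $-X$ has MGF $M_0(-s)$ on $(-\beta,\alpha)$ and satisfies (4) at $-c_0$. Apply (5) to it, with $(-\theta,-y,-c_2)$ in place of $(\theta,y,c_1)$. The substitutions $t\mapsto-t$ and $x\mapsto-x$ give (6). The sum of (5) and (6) is (7).

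Convolving $F_0$ with the density of $E$ or $-E$ gives the continuous densities

$$
f_{X+E}(y)=\theta e^{-\theta y}\int_{-\infty}^y e^{\theta x}\,dF_0(x),\qquad\theta>0,
$$

$$
f_{X-E}(y)=|\theta|e^{-\theta y}\int_y^\infty e^{\theta x}\,dF_0(x),\qquad\theta<0.
$$

Together with (5)–(7), these prove (ii) and (iii). Substituting (5) and (6) into (1) proves (iv) and (v). □
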